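\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\LTL}[1]{\ensuremath{\mathrm{LTL}^{\downarrow}_{#1}}}
\newcommand{\Fe}{\ensuremath{\mathbf{F}_{\varepsilon_0}}}
\newcommand{\Fle}{\mathscr{F}_{<\varepsilon_0}}
\newcommand{\X}{\operatorname{X}}
\newcommand{\G}{\operatorname{G}}
\newcommand{\U}{\mathbin{\mathrm{U}}}
\newcommand{\fr}[1]{{\downarrow}^{#1}}
\newcommand{\ch}[1]{{\uparrow}^{#1}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\true}{\mathrm{true}}
\newcommand{\p}[1]{\mathsf{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Desc}{\operatorname{\mathsf{Desc}}}
\newcommand{\Child}{\operatorname{\mathsf{Child}}}
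\newcommand{\Sib}{\operatorname{\mathsf{Sib}}}
\newcommand{\Ptn}{\operatorname{\mathsf{Partner}}}

\title{On Short and Long Models of Freeze LTL\\ with Ordered Attributes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Freeze LTL with ordered attributes is a temporal logic on data words whose
single register holds the value of an attribute together with the values of
all attributes below it. Decker and Thoma showed that satisfiability is
decidable exactly for tree-like orderings, and that it is \Fe-complete for
these. The known proofs pass through nested counter systems, which have to
evaluate Hardy functions both forwards and backwards. We give a short direct
proof of the whole theorem. The upper bound follows by cutting a factor out of
a model. For the lower bound we observe that it suffices to have satisfiable
formulae all of whose models are long, and we obtain such formulae by
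describing a hydra battle. Nested counter systems and the backward evaluation
of Hardy functions are not needed.
\end{abstract}

\section{Introduction}

The trace of a program that creates processes, sessions or objects at run time
mentions unboundedly many identifiers. A specification of such traces usually
asks only which identifiers are equal, and this leads to logics on \emph{data
words}. Fix a finite alphabet $\Sigma$, a finite set $A$ of \emph{attributes}
and an infinite set $\Delta$ of \emph{data values}. A data word is a finite
non-empty sequence $w=(a_1,\bd_1)\dots(a_n,\bd_n)$ of letters $a_i\in\Sigma$
and \emph{valuations} $\bd_i\colon A\to\Delta$.

\paragraph{Freeze LTL.}
Freeze LTL~\cite{DLN07} adds to linear temporal logic the ability to store a
data value and to test for it later. With future operators and one register it
is decidable, and with two registers it is not~\cite{DL09}. Decker and
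Thoma~\cite{DT16} explored the ground in between by equipping $A$ with a
quasi-ordering $\sqsubseteq$. Their logic \LTL{qo} has the formulae
\[
 \varphi ::= a \mid \neg\varphi \mid \varphi\wedge\varphi \mid \X\varphi
 \mid \varphi\U\varphi \mid \fr{x}\varphi \mid \ch{x}
 \qquad (a\in\Sigma,\ x\in A),
\]
with the usual abbreviations. The quantifier $\fr{x}$ stores the current values
on $\cl(x)=\{y\in A\mid y\sqsubseteq x\}$, and $\ch{x}$ compares the current
values on $\cl(x)$ with stored ones. The set $A$ is a
\emph{tree-quasi-ordering} if any two elements of each $\cl(x)$ are comparable.
We write \LTL{A} for the logic over a fixed $A$, and \LTL{tqo} for the logic
over all tree-quasi-orderings, with $A$ part of the input.

\begin{example}
Suppose that requests are numbered within sessions, so that
$\p{ses}\sqsubset\p{num}$. The formula
\[
 \G\bigl(\p{request}\to\fr{\p{num}}
 \bigl(\neg(\p{close}\wedge\ch{\p{ses}})\U(\p{reply}\wedge\ch{\p{num}})\bigr)\bigr)
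\]
says that each request is answered before its session is closed.
\end{example}

\paragraph{Outline and results.}
We give a new proof of the main theorem of~\cite{DT16}.

\begin{theorem}[Decker and Thoma]\label{thm:main}
\leavevmode
\begin{itemize}
\item Satisfiability of \LTL{A} is decidable if and only if $A$ is a
      tree-quasi-ordering.
\item Satisfiability of \LTL{tqo} is \Fe-complete.
\end{itemize}
\end{theorem}

Section~\ref{sec:semantics} contains the semantics and the undecidability
result. Section~\ref{sec:trees} provides what we need about ordinals and trees
of bounded depth. Section~\ref{sec:logic} applies this to the logic in three
steps.
\begin{enumerate}
\item \emph{Shortest models are short.} Each position of a model determines a
labelled tree. If an earlier tree embeds into a later one, the factor between
them can be removed. This works for every tree-quasi-ordering as it stands.
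\item \emph{Some formulae have only long models.} Six constraints say that a
word lists the stages of a hydra battle. They cannot prevent the hydra from
growing additional heads, but such errors only prolong the battle.
\item \emph{Long models give hardness.} We use the positions of a long model as
a budget and simulate a Minsky machine repeatedly, giving up one unit per round
until nothing is left. An error adds a unit. Hence some round with a large
budget is free of errors.
\end{enumerate}
The third step is the main source of simplification. Because of it, the budget
never has to be computed exactly or checked afterwards.

From the literature we use only the classical facts on Minsky machines and the
basic properties of Hardy functions that are stated in
Sections~\ref{sec:semantics} and~\ref{sec:trees}.

\paragraph{Related work.}
The proof in~\cite{DT16} first reduces tree-quasi-orderings to linear ones. It
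then translates formulae to nested counter systems, and these to priority
channel systems~\cite{HSS14}. Its lower bound follows the scheme
of~\cite{Sch10,HSS14}: a nested counter system evaluates a Hardy function,
simulates a Minsky machine, and undoes the evaluation to detect losses. The
runs of this system are then encoded in the logic. Balasubramanian and
Schmidt~\cite{BS26} point out an apparent flaw in the way the smallest term of
an ordinal is selected there. They repair the argument with comparator gadgets,
again evaluating Hardy functions in both directions. They also prove length
function theorems for nested multisets and obtain tight bounds for each fixed
depth. These two papers are the closest to the present one.

Several of our ingredients are borrowed. Trees of sets of subformulae, indexed
by register contents, occur as guarantee forests in~\cite{DT16}, which extends
the well-quasi-ordering argument of Demri and Lazi\'c~\cite{DL09}. Linking
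trees through shared data values and marking fresh nodes is also done
in~\cite{DT16}. Bounding bad sequences by ordinal ranks of residuals is a
standard method~\cite{Sim88,SS11}, and our starred patterns resemble the limit
configurations of~\cite{WZH10}. The hydra is due to Kirby and
Paris~\cite{KP82}, and the estimates on descending sequences of ordinals are in
the tradition of~\cite{KS81,BCW94}. Lazi\'c, Ouaknine and Worrell~\cite{LOW16}
used a hydra for a lower bound on metric temporal logic. Restarting a faulty
simulation with a changing budget is the device behind Mayr's undecidability
results~\cite{May03}, and the encoding of faulty counters by data values is
from~\cite{DL09}. Finally, the undecidability proof represents numbers by a
path of alternating equivalence classes, as in~\cite{BDMSS11,DT16}.

\section{Semantics and Undecidability of \LTL{qo}}\label{sec:semantics}

Write $\bd|_x$ for the restriction of a valuation $\bd$ to $\cl(x)$. Two such
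restrictions are \emph{equivalent}, written $\simeq$, if some order isomorphism
between their domains preserves the data values.

\paragraph{Semantics of \LTL{qo}.}
A formula is evaluated at a position $i$ of $w=(a_1,\bd_1)\dots(a_n,\bd_n)$,
with a restricted valuation $\bd$ in the register. Letters, Boolean operators,
$\X$ and $\U$ have their usual meaning on finite words and leave the register
unchanged. In particular $\X\varphi$ fails at the last position. Further,
\begin{align*}
(w,i,\bd)\models\fr{x}\varphi &\iff (w,i,\bd_i|_x)\models\varphi,\\
(w,i,\bd)\models\ch{x} &\iff \bd|_y\simeq\bd_i|_x
   \text{ for some $y$ in the domain of $\bd$}.
\end{align*}
Satisfiability concerns \emph{sentences}, in which every check lies in the
scope of a freeze quantifier. They are evaluated at position $1$, and the
initial register content does not matter. When we use atomic propositions, a
letter is a set of propositions. The resulting exponential blow-up is harmless
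for our reductions.

\paragraph{Undecidability.}
A \emph{Minsky machine} is a finite automaton whose transitions increment a
counter, decrement a positive counter, or test a counter for zero. All counters
start at zero. It is undecidable whether a given state can be reached.
Moreover, a deterministic Turing machine running in time $T$ can be simulated
by a deterministic Minsky machine with counter values
$2^{O(T)}$~\cite{Min67,FMR68}.

If $A$ is not a tree-quasi-ordering, it has incomparable attributes $x,y$ below
some $z$. Then $\fr{z}$ remembers the class of a position in two independent
equivalence relations. This is enough to say that two families of positions
define partial bijections between the classes. Their composition serves as a
successor function on counter values.

\begin{theorem}[Undecidability]\label{thm:undec}
If $A$ is not a tree-quasi-ordering, then satisfiability of \LTL{A} is
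undecidable.
\end{theorem}

The proof is in Appendix~\ref{app:undec}.

\section{Trees of Bounded Depth}\label{sec:trees}

Ordinals below $\varepsilon_0$ are written in Cantor normal form. The
\emph{norm} $\|\alpha\|$ is the largest coefficient that occurs in $\alpha$,
including inside exponents, and $\|0\|=0$. The natural sum is denoted $\oplus$.
It is strictly monotone, and a finite natural sum of ordinals below
$\omega^\alpha$ stays below $\omega^\alpha$. Let $\Omega_1=\omega$ and
$\Omega_{n+1}=\omega^{\Omega_n}$. Put $0[n]=0$, $(\alpha+1)[n]=\alpha$ and
\[
 (\gamma+\omega^{\beta+1})[n]=\gamma+\omega^\beta\cdot(n+1),\qquad
 (\gamma+\omega^{\lambda})[n]=\gamma+\omega^{\lambda[n]},
\]
where the left-hand sides are in normal form and $\lambda$ is a limit. The
\emph{Hardy functions} are given by $H^0(n)=n$,
$H^{\alpha+1}(n)=H^\alpha(n+1)$ and $H^\lambda(n)=H^{\lambda[n]}(n)$, and the
fast-growing functions are $F_\alpha=H^{\omega^\alpha}$. We use the following
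standard properties~\cite{Sch16,SW12}.
\begin{itemize}
\item Each $H^\alpha$ is monotone, and $H^\alpha(n)\ge n$.
\item $H^{\alpha+\beta}=H^\alpha\circ H^\beta$ whenever
      $\alpha+\beta=\alpha\oplus\beta$.
\item $H^{\omega^2}(n)\ge2^n$, and $H^{\omega^3}$ eventually dominates every
      elementary function.
\end{itemize}

Let $\Fle$ be the class of functions computable in time $O(F_\alpha(n))$ for
some $\alpha<\varepsilon_0$, and let
\[
 E(n)=H^{\Omega_n}(n).
\]
The class \Fe{} consists of the problems decidable in time $E(p(n))$ for some
$p\in\Fle$, and hardness refers to many-one reductions in $\Fle$~\cite{Sch16}.
(The definition in~\cite{Sch16} uses $F_{\varepsilon_0}(n)=H^{\Omega_{n+2}}(n)$,
which lies between $E(n)$ and $E(n+2)$ and so gives the same class.) All our
calculations with Hardy functions are contained in one lemma, proved in
Appendix~\ref{app:ord}.

\begin{lemma}\label{lem:ord}
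Let $n\ge2$.
\begin{enumerate}[label=(\alph*)]
\item If $\alpha_n\ge\Omega_n$, $\alpha_{t+1}\ge\alpha_t[t]$ for $n\le t<L$,
      and $\alpha_L=0$, then $L\ge E(n)$.
\item Let $m_1=n$ and $m_{i+1}=2^{m_i}$. If
      $\Omega_n>\beta_1>\dots>\beta_L$ and $\|\beta_i\|+2\le m_i$ for all $i$,
      then $L\le E(n)$.
\item If $f$ is elementary, then $f(E(n))\le E(n+1)$ for all large $n$.
\end{enumerate}
\end{lemma}

\paragraph{Upper bound.}
Consider finite unordered trees with labels from a finite non-empty set
$\Lambda$. A \emph{forest} is a finite multiset of trees, written as a sum. The
tree with root label $a$ and forest of subtrees $F$ is $a(F)$, and $|F|$ is the
number of nodes of $F$. We write $F\preceq F'$ if $F$ arises from $F'$ by
deleting subtrees. A sequence $T_1,\dots,T_L$ is \emph{bad} if
$T_i\not\preceq T_j$ for all $i<j$.

\begin{proposition}\label{prp:bad}
Let $T_1,\dots,T_L$ be a bad sequence of trees with at most $h$ levels and
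$|T_i|\le hi$. Then $L\le E(n)$ for every $n\ge8(|\Lambda|+1)^h$.
\end{proposition}

We describe the trees that may still occur by a pattern whose rank drops with
each new tree. A \emph{pattern} is a finite, possibly empty, sum of
\emph{atoms}. An atom is $a(P)$ or $a(P)^*$, where $a\in\Lambda$ and $P$ is a
pattern. Patterns denote sets of forests:
\begin{itemize}
\item $\sem{a(P)}$ consists of the empty forest and the trees $a(F)$ with
      $F\in\sem{P}$;
\item $\sem{a(P)^*}$ consists of all finite sums of members of $\sem{a(P)}$;
\item $\sem{\tau_1+\dots+\tau_m}$ consists of the sums $F_1+\dots+F_m$ with
      $F_i\in\sem{\tau_i}$.
\end{itemize}
The size $|P|$ counts atoms at all depths. The \emph{rank} $\rho(P)$ is the
natural sum of the ranks of the atoms of $P$, where
\[
 \rho(a(P))=\omega^{\rho(P)\oplus\rho(P)},\qquad
 \rho(a(P)^*)=\omega^{\rho(P)\oplus\rho(P)\oplus1}.
\]
Thus $\|\rho(P)\|\le2|P|+1$, and $\rho(P')<\rho(P)$ implies
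$\rho(a(P')^*)<\rho(a(P))$.

\begin{lemma}\label{lem:residual}
For each atom $\tau$ and each non-empty $F\in\sem{\tau}$ there is a pattern
$\tau/F$ with $\rho(\tau/F)<\rho(\tau)$ and $|\tau/F|\le2|F||\tau|^2$ such that
$\sem{\tau/F}$ contains every $F'\in\sem{\tau}$ with $F\not\preceq F'$.
\end{lemma}

\begin{proof}
We use induction on $\tau$. As $\rho(\tau)$ is a power of $\omega$, the rank
condition holds as soon as each atom of $\tau/F$ has smaller rank than $\tau$.

Let $\tau=a(\tau_1+\dots+\tau_m)$ and $F=a(F_1+\dots+F_m)$ with
$F_i\in\sem{\tau_i}$. For each non-empty $F_i$ let $P_i$ be
$\tau_1+\dots+\tau_m$ with $\tau_i$ replaced by $\tau_i/F_i$, and put
\[
 \tau/F=\textstyle\sum_i a(P_i)^*.
\]
These atoms have smaller rank than $\tau$. The size is at most
$\sum_i(|\tau|+2|F_i||\tau|^2)\le(2|F|-1)|\tau|^2$. The empty forest belongs to
every pattern. If $F\not\preceq F'=a(F_1'+\dots+F_m')$ with
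$F_i'\in\sem{\tau_i}$, then $F_i\not\preceq F_i'$ for some $i$, and so
$F'\in\sem{a(P_i)}$.

Let $\tau=\sigma^*$ and $F=S_1+\dots+S_r$ with trees $S_j\in\sem{\sigma}$. Put
\[
 \tau/F=\underbrace{\sigma+\dots+\sigma}_{r}+\textstyle\sum_j\sigma/S_j .
\]
Again all atoms have smaller rank than $\tau$, and the size is at most
$r|\tau|+\sum_j(2|S_j|-1)|\tau|^2\le2|F||\tau|^2$. Let $F'\in\sem{\tau}$ with
$F\not\preceq F'$. For some $j$, fewer than $r$ trees of $F'$ are
$\succeq S_j$, since otherwise we could embed $S_1,\dots,S_r$ one after another
into distinct trees of $F'$. The copies of $\sigma$ account for these trees.
All others lie in $\sem{\sigma/S_j}$, which is closed under sums because its
atoms are starred.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:bad}]
Let $Q_0$ be the empty pattern and $Q_{\ell+1}=\sum_{a\in\Lambda}a(Q_\ell)^*$.
Then $P_1=Q_h$ contains all trees with at most $h$ levels,
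$|P_1|<(|\Lambda|+1)^h$, and $\rho(P_1)<\Omega_{h+1}\le\Omega_n$.

Suppose that $\sem{P_i}$ contains $T_i,\dots,T_L$. A single tree belongs to a
pattern exactly if it belongs to one of its atoms. Choose an atom $\tau$ of
$P_i$ with $T_i\in\sem{\tau}$, and replace it by $\tau/T_i$ to obtain
$P_{i+1}$. As the sequence is bad, $\sem{P_{i+1}}$ contains
$T_{i+1},\dots,T_L$. Moreover $\rho(P_{i+1})<\rho(P_i)$ and
$|P_{i+1}|\le3hi|P_i|^2$.

The numbers $m_i$ of Lemma~\ref{lem:ord}(b) satisfy $m_i\ge\max(16,h,i)$. Hence
$|P_i|\le m_i/3$ by induction, since this bound gives
$|P_{i+1}|\le m_i^4/3\le2^{m_i}/3$. So $\|\rho(P_i)\|+2\le m_i$, and
Lemma~\ref{lem:ord}(b) applies.
\end{proof}

\paragraph{Lower bound.}
Here trees are unlabelled and siblings are ordered from left to right. The
\emph{value} of a node $p$ is
\[
 o(p)=\bigoplus_{c\text{ child of }p}\omega^{o(c)},
\]
and the value of a tree is that of its root. A tree is \emph{sorted} if the
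values of siblings never decrease from left to right. The children of $p$, read
from right to left, then spell the normal form of $o(p)$. In particular, sorted
trees of equal value are isomorphic.

Let a sorted tree have value $\alpha>0$, let $e$ be its leftmost leaf, and let
$q$ be the parent of $e$. The \emph{$t$-cut} deletes $e$ and then, unless $q$
is the root, inserts $t$ copies of the remaining subtree of $q$ as siblings
directly after $q$. This is a move in the hydra game.

\emph{The resulting tree is sorted and has value $\alpha[t]$.} Indeed, write
$\alpha=\gamma+\omega^\delta$, where $\delta$ is the value of the first child
of the root. If this child is $e$, then $\delta=0$. If it is $q$, then $\delta$
is a successor. Otherwise $\delta$ is a limit and we apply induction. These are
the three cases in the definition of $\alpha[t]$. The tree stays sorted because
only leftmost siblings lose value, and the copies have the new value of $q$.

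\section{From \LTL{tqo} to Trees and Back}\label{sec:logic}

\paragraph{From models to bad sequences.}
Let $A$ be a tree-quasi-ordering. Call the sets of mutually
$\sqsubseteq$-related attributes \emph{classes}. Each $\cl(x)$ is a chain of
classes $C_1\sqsubset\dots\sqsubset C_m$. For a position $i$ of a data word,
let $\key_i(x)$ be the sequence of the $m$ multisets of values that $\bd_i$
takes on $C_1,\dots,C_m$. Two restricted valuations are equivalent exactly if
they have the same key. We may therefore let the register hold a key $r$. Then
$\fr{x}$ at position $i$ loads $\key_i(x)$, and $\ch{x}$ holds at $i$ if and
only if $\key_i(x)$ is a prefix of $r$. We also allow the empty sequence
$\epsilon$ as register content.

Given a sentence $\varphi$ and a word $w$, the set
\[
 K_i=\{\epsilon\}\cup\{\key_m(x)\mid m<i,\ x\in A\}
\]
is closed under prefixes, and so it is a tree. Label each $r\in K_i$ with the
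size of its last multiset ($0$ for $\epsilon$) and with the set of subformulae
$\psi$ of $\varphi$ such that $(w,i,r)\models\psi$. Call the labelled tree
$T_i$. With $h=|A|+1$ it has at most $h$ levels and at most $hi$ nodes. The
labels come from a set $\Lambda$ of size at most $h2^{|\varphi|}$.

\begin{lemma}\label{lem:cut}
If $w$ is a shortest model of $\varphi$, then $T_1,\dots,T_{|w|}$ is bad.
\end{lemma}

\begin{proof}
Suppose that $i<j$ and that $g\colon K_i\to K_j$ is an embedding witnessing
$T_i\preceq T_j$. Consider the tree of all finite sequences of non-empty finite
multisets over $\Delta$. For each $s\ge1$, every node has $|\Delta|$ children
whose last multiset has size $s$. Hence the finite map $g^{-1}$ extends, level
by level, to an automorphism $\pi$ of this tree that preserves these sizes.

Rename the data at each position $m\ge j$ as follows. For each class $C$, take
$x\in C$ and distribute the last multiset of $\pi(\key_m(x))$ over $C$. Since
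$\pi$ respects prefixes, every key at $m$ is thereby replaced by its image
under $\pi$. Let $w'$ consist of the first $i-1$ positions of $w$, followed by
the renamed positions $j,\dots,|w|$.

Truth at a position depends only on the letters from there on and on the prefix
relation among the keys from there on and the register content. So for
$r\in K_i$ and every subformula $\psi$,
\[
 (w',i,r)\models\psi\iff(w,j,g(r))\models\psi\iff(w,i,r)\models\psi ,
\]
the second equivalence because $g$ preserves labels.

It follows for $m=i,i-1,\dots,1$ in turn that $(w',m,r)$ and $(w,m,r)$ satisfy
the same subformulae for all $r\in K_i$. For $m<i$ this is an inner induction
on the subformula. Letters and checks at $m$ are unchanged, a freeze quantifier
at $m$ loads a member of $K_i$, and $\X$ and $\U$ are determined by smaller
subformulae at $m$ and by subformulae at $m+1$. Taking $m=1$ shows that $w'$ is
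a shorter model of $\varphi$.
\end{proof}

\begin{theorem}\label{thm:upper}
Satisfiability of \LTL{tqo} is in \Fe.
\end{theorem}

\begin{proof}
For $L=1,2,\dots$ do the following. Accept if $\varphi$ has a model of length
$L$, for which it suffices to try $L|A|$ data values. Otherwise reject if there
is no bad sequence of $L$ trees over $\Lambda$ with at most $h$ levels and
$|T_i|\le hi$. This is correct by Lemma~\ref{lem:cut}, as prefixes of bad
sequences are bad. By Proposition~\ref{prp:bad} the procedure stops with
$L\le E(n)+1$, for some $n$ that is elementary in the input size and at least
as large. Its running time is elementary in $E(n)$, and so at most $E(n+1)$ for
large $n$ by Lemma~\ref{lem:ord}(c).
\end{proof}

\paragraph{From hydras to long models.}

\begin{proposition}\label{prp:long}
For $n\ge2$ one can construct in elementary time a satisfiable \LTL{tqo}
sentence $\varphi_n$ all of whose models have length at least $E(n)$.
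\end{proposition}

Let $k=n+1$. Each letter carries a \emph{level} in $\{0,\dots,k\}$ and a subset
of the propositions $\star,\p{new}_0,\dots,\p{new}_{k-1}$. We write
$[{=}\ell]$, $[{>}\ell]$ and $[{\ge}\ell]$ for tests on the level. The
attribute set is the disjoint union of a single attribute $z$ and of the chains
\[
 x^j_{j+1}\sqsubset\dots\sqsubset x^j_k\qquad(0\le j<k).
\]

If the levels start at $0$ and rise by at most one in each step, the word lists
a sequence of ordered trees in preorder. We regard their roots as siblings. The
following operators say that $\psi$ holds at some proper descendant, at some
child, and at some later sibling. They do not touch the register.
\begin{align*}
\Desc\psi&=\textstyle\bigvee_\ell\bigl([{=}\ell]\wedge
   \X([{>}\ell]\U([{>}\ell]\wedge\psi))\bigr),\\
\Child\psi&=\textstyle\bigvee_\ell\bigl([{=}\ell]\wedge
   \X([{>}\ell]\U([{=}\ell+1]\wedge\psi))\bigr),\\
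\Sib\psi&=\textstyle\bigvee_\ell\bigl([{=}\ell]\wedge
   \X([{\ge}\ell]\U([{=}\ell]\wedge\psi))\bigr).
\end{align*}
Let $\p{root}=[{=}0]$ and $\p{leaf}=\neg\Desc\true$.

The \emph{$j$-name} of a node of level $\ell>j$ is its tuple of values at
$x^j_{j+1},\dots,x^j_\ell$. Let $u$ be a node of level $j$ with next sibling
$v$. The \emph{$j$-partner} of $u$ is $v$. A $j$-partner of a node $p$ below
$u$ is a node below $v$ with the same $j$-name. For a sentence $\psi$, the
formula
\[
 \Ptn_j\psi=\bigvee_{\ell>j}\Bigl([{=}\ell]\wedge\fr{x^j_\ell}
 \bigl([{>}j]\U\bigl([{=}j]\wedge
 \Desc([{=}\ell]\wedge\ch{x^j_\ell}\wedge\psi)\bigr)\bigr)\Bigr)
\]
says that the current node has level greater than $j$ and has a $j$-partner
satisfying $\psi$.

The sentence $\varphi_n$ is the conjunction of the constraints below. The
displayed formulae are required at all positions.
\begin{enumerate}[label=(L\arabic*)]
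\item\label{L:shape}
The levels rise by at most one in each step. The first $n$ positions are roots,
and the $n$-th has a descendant of level $k$. This is plain LTL.

\item\label{L:names}
Descendants extend the name of a node, and siblings have different names. For
$0\le j<\ell\le k$:
\[
 [{=}\ell]\to\fr{x^j_\ell}\bigl(\neg\Desc\neg\ch{x^j_\ell}\wedge
 \neg\Sib\ch{x^j_\ell}\bigr).
\]

\item\label{L:new}
Partners are not new. For $0\le j<k$:
\[
 \neg\Ptn_j\p{new}_j .
\]

\item\label{L:sort}
If a node has a partner, then each of its children has a partner or precedes a
sibling whose partner has a new descendant. For $1\le j<k$:
\begin{multline*}
 \bigl(\Ptn_j\true\vee([{=}j]\wedge\Sib\true)\bigr)\\
 \to\neg\Child\neg\bigl(\Ptn_j\true\vee\Sib\Ptn_j\Desc\p{new}_j\bigr).
\end{multline*}

\item\label{L:step}
A tree with more than one node is followed by another tree. The parent of its
leftmost leaf is the root or has a $0$-partner marked $\star$, and all its
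nodes after that leaf have $0$-partners:
\begin{multline*}
 (\p{root}\wedge\neg\p{leaf})\to\neg\p{leaf}\U\Bigl(\neg\p{leaf}\wedge
 (\p{root}\vee\Ptn_0\star)\\
 \wedge\X\bigl(\p{leaf}\wedge\X((\Ptn_0\true)\U\p{root})\bigr)\Bigr).
\end{multline*}

\item\label{L:count}
Roots have distinct $z$-values. For each root so far, a node marked $\star$ has
a later new sibling with the $z$-value of that root:
\[
 \p{root}\to\fr{z}\bigl(\neg\Sib\ch{z}\wedge
 \G(\star\to\Sib(\p{new}_0\wedge\ch{z}))\bigr).
\]
\end{enumerate}

By \ref{L:names}, the nodes below a node of level $j$ have distinct $j$-names.
Taking $j$-partners is therefore a partial injection $p\mapsto p'$ from the
subtree of $u$ to that of $v$. If $p\neq u$ has a partner, then its parent has
one too, namely the parent of $p'$.

\begin{example}
Constraint \ref{L:sort} compares values even when there is no embedding. Let
$u$ have five children with one leaf each, and let $v$ have one child with two
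leaves, so that $o(u)=\omega\cdot5$ and $o(v)=\omega^2$. Give partners only to
the last child of $u$ and to its leaf, and mark the other leaf below $v$ as
new. This leaf pays for the four children of $u$ that have no partner.
\end{example}

\begin{lemma}\label{lem:sorted}
In a model of $\varphi_n$ every tree is sorted.
\end{lemma}

\begin{proof}
We show $o(u)\le o(v)$ for consecutive siblings $u,v$ of level $j\ge1$, by
downward induction on $j$. For $j=k$ both are leaves. For $j<k$, call a node
\emph{rich} if it has a proper descendant marked $\p{new}_j$. We claim that if
$p$ in the subtree of $u$ has a $j$-partner $p'$, then $o(p)\le o(p')$, and the
inequality is strict if $p'$ is rich. The case $p=u$ is what we need.

Assume the claim for the children of $p$, and charge each child $c$ of $p$ to a
child of $p'$. If $c$ has a partner, charge it to $c'$. Otherwise \ref{L:sort}
gives a later sibling $d$ with a rich partner, and we charge $c$ to $d'$. In
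this case $o(c)\le o(d)<o(d')$, by the outer and the inner induction
hypothesis.

For a child $r$ of $p'$, let $\sigma_r$ be the natural sum of $\omega^{o(c)}$
over all $c$ charged to $r$. If $r$ is rich, all these $c$ satisfy $o(c)<o(r)$,
so $\sigma_r<\omega^{o(r)}$. If $r$ is not rich, only a node with partner $r$
can be charged to it. Then $\sigma_r\le\omega^{o(r)}$, and $\sigma_r=0$ by
\ref{L:new} if $r$ is marked $\p{new}_j$. Summing over $r$ gives
$o(p)\le o(p')$. If $p'$ is rich, one of its children is rich or marked, and
the inequality is strict.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:long}]
\emph{Models are long.} Let $\alpha_1,\dots,\alpha_L$ be the values of the
trees of a model. By \ref{L:shape} we have $\alpha_n\ge\Omega_{k-1}=\Omega_n$,
and $\alpha_L=0$ by \ref{L:step}. By Lemma~\ref{lem:ord}(a) it suffices to show
$\alpha_{t+1}\ge\alpha_t[t]$ whenever $\alpha_t>0$.

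Let $e$ be the leftmost leaf of tree $t$ and $q$ its parent. The nodes of this
tree before $e$ are $q$ and its ancestors. So by \ref{L:step}, taking
$0$-partners embeds tree $t$ without $e$ into tree $t+1$. If $q$ is not the
root, then $q'$ is marked $\star$. By \ref{L:count} it has at least $t$ later
siblings marked $\p{new}_0$. These lie outside the image of the embedding by
\ref{L:new}, and their values are at least $o(q')$ by Lemma~\ref{lem:sorted}.
They can thus take the place of the $t$ copies made by a $t$-cut. By
monotonicity of $\oplus$, the value of tree $t+1$ is at least that of the
$t$-cut of tree $t$, which is $\alpha_t[t]$.

\emph{A model exists.} Let the first $n-1$ trees be single nodes and let tree
$n$ be a path with $k$ edges. For $t\ge n$ let tree $t+1$ be the $(t+1)$-cut of
tree $t$, until a single node is left. This happens because the values
decrease. All the trees are sorted and \ref{L:shape} holds.

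For each pair of consecutive siblings we choose a matching between their
subtrees. For roots $t$ and $t+1$ with $t\ge n$, match each node that survives
the cut with itself, and for earlier roots match only the roots. If the cut
makes copies of $q$, mark $q$ with $\star$ in tree $t+1$. Give the roots
distinct $z$-values, and give these $t+1$ copies the $z$-values of the first
$t+1$ roots.

Below the roots we match recursively. Given $p,p'$ with $o(p)\le o(p')$, match
them and read their children from right to left. As long as the two children
have equal values, match their subtrees by an isomorphism. If the children of
$p$ run out, stop. Otherwise we arrive at children $c,r$ with $o(c)<o(r)$.
Match these recursively and leave the remaining children unmatched. By
induction, $p'$ has an unmatched descendant whenever $o(p)<o(p')$. So every
unmatched child of $p$ precedes a child whose match has an unmatched
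descendant.

Finally, for each $j$ go through the nodes $v$ of level $j$ from left to right,
and treat the nodes below $v$ from the top down. A node that is matched from
the previous sibling of $v$ inherits the $j$-name of its match. Any other node
extends the $j$-name of its parent (empty for $v$) by a fresh value and is
marked $\p{new}_j$. Values not yet specified are arbitrary. Now the
$j$-partners are exactly the chosen matches, and \ref{L:names}--\ref{L:count}
hold.
\end{proof}

\paragraph{From long models to hardness.}

\begin{proposition}\label{prp:rounds}
From a satisfiable \LTL{tqo} sentence $\varphi$ and a Minsky machine $M$ one
can construct in elementary time an \LTL{tqo} sentence $\psi$ with the
following properties.
\begin{enumerate}[label=(\roman*)]
\item If $M$ reaches arbitrarily large counter sums, then $\psi$ is
      satisfiable.
\item If $\psi$ is satisfiable and all models of $\varphi$ have length at least
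      $N\ge1$, then $M$ reaches a counter sum of at least $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Add a budget counter $b$ and a state $s$ to $M$, and view counters as holding
tokens. An increment of $c$ now \emph{takes} a token from $b$ and \emph{puts}
it into $c$. A decrement of $c$ takes a token from $c$ and puts it into $b$.
Zero tests are kept. From every state of $M$ a zero test of $b$ leads to $s$.
In $s$ there are loops that take a token from any counter of $M$ and put it
into $b$. Finally, a \emph{restart} leads from $s$ to the initial state. It
tests all counters of $M$ for zero and takes a token from $b$ without putting
it anywhere.

Let $y$ be a new attribute, incomparable to all others. Its values will be the
tokens. The sentence $\psi$ says three things.
\begin{itemize}
\item The word is a non-empty prefix over the alphabet of $\varphi$, followed
by a sequence of transitions of the extended machine that forms a path from the
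initial state. Each position of the prefix counts as putting a token into $b$,
without taking or testing anything.
\item The prefix satisfies $\varphi$. To say this, let $\p{pre}$ hold on the
prefix, and throughout $\varphi$ replace $\X\chi$ by $\X(\p{pre}\wedge\chi)$
and $\chi\U\chi'$ by $\chi\U(\p{pre}\wedge\chi')$.
\item For each counter $c$, including $b$,
\begin{equation}\label{eq:token}
 \G\Bigl(\p{put}_c\to\fr{y}\X\bigl((\neg\ch{y}\wedge\neg\p{test}_c)
 \U(\ch{y}\wedge\p{take}_c)\bigr)\Bigr).
\end{equation}
\end{itemize}

(i) Take a model of $\varphi$ as the prefix and give its positions distinct
tokens. As long as there are $B>0$ tokens in $b$, follow a run of $M$ until its
counter sum first equals $B$. Then test $b$, return all tokens to $b$, and
restart with $B-1$ tokens. Each position carries the token it takes, or a fresh
value if it takes none. Eventually no token is left, and so \eqref{eq:token}
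holds.

(ii) In a model of $\psi$, say that a value \emph{lies in} $c$ at a given
moment if the latest position carrying it in $y$ puts into $c$. By
\eqref{eq:token}, the next position that carries a value lying in $c$ takes
from $c$. Also, $c$ is empty whenever it is tested, since no transition both
tests $c$ and takes from it. At the end all counters are empty. In particular
the prefix carries distinct values and leaves at least $N$ of them in $b$.

Call a position \emph{faulty} if it takes from a counter although its value
lies in no counter. Every other position changes the numbers of values in the
counters exactly as its transition prescribes. A faulty position leaves the
total one higher than prescribed.

Divide the word after the prefix into \emph{rounds}, each ending with its only
restart, and a remainder without restarts. The total drops only at restarts,
and then by one. It goes from at least $N$ to $0$, so some round begins with a
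total $B\ge N$ and ends with a smaller total. This round has no faulty
position. Like every round, it begins in the initial state with all counters of
$M$ empty. It therefore follows a genuine run of $M$ up to the test of $b$, and
at that moment the counters of $M$ sum to $B$.
\end{proof}

\begin{theorem}\label{thm:lower}
Satisfiability of \LTL{tqo} is \Fe-hard.
\end{theorem}

\begin{proof}
Let a deterministic Turing machine decide a language in time $E(p(|v|))$ on
input $v$, where $p\in\Fle$. Put $n=p(|v|)$. Increasing $p$, we may assume that
$n$ exceeds $|v|$ and any constant we need. Build a deterministic Minsky
machine $M$ that loads $v$ and simulates the Turing machine. During the
simulation its counter sum stays below $f(E(n))$ for a fixed elementary $f$,
and hence below $E(n+1)$ by Lemma~\ref{lem:ord}(c). On rejection $M$ stops, and
on acceptance it increments a counter forever.

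Apply Proposition~\ref{prp:rounds} to $\varphi_{n+1}$ and $M$, with $N=E(n+1)$.
The resulting sentence is satisfiable if and only if $v$ is accepted. It is
built in time elementary in $n$, so the reduction is in $\Fle$.
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:upper} and~\ref{thm:lower} show that satisfiability of
\LTL{tqo} is \Fe-complete. In particular \LTL{A} is decidable for every
tree-quasi-ordering $A$, and by Theorem~\ref{thm:undec} it is undecidable for
every other $A$. This proves Theorem~\ref{thm:main}.

Both complexity bounds come from estimating the length of shortest models.
Proposition~\ref{prp:rounds}, which turns the lower estimate into hardness,
makes no use of trees or ordinals and needs only one additional attribute. We
have not tried to optimise the bounds for attribute orderings of a fixed depth,
and we make no claim about nested counter systems themselves. For both we refer
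to~\cite{BS26}.

\appendix

\section{Undecidability of \LTL{qo}}\label{app:undec}

We prove Theorem~\ref{thm:undec}. Fix incomparable attributes $x,y$ below some
$z$. For $u\in\{x,y\}$ and positions $i,j$, write $i\sim_uj$ if
$\bd_i|_u\simeq\bd_j|_u$.

\paragraph{Two equivalence relations.}
We first exclude accidental matches with other attributes by the sentence
\[
 \p{Sep}=\bigwedge_{u\in\{x,y\}}\ \bigwedge_{p\in A,\ u\not\sqsubseteq p}
 \G\fr{p}\G\neg\ch{u}.
\]
In a model of $\p{Sep}$, after $\fr{z}$ at position $i$, the check $\ch{u}$
holds at $j\ge i$ if and only if $i\sim_uj$. The ``if'' part is clear.
Conversely, let $\bd_i|_p\simeq\bd_j|_u$. Then $u\sqsubseteq p$ by $\p{Sep}$,
and $\cl(p)=\cl(u)$ because these sets have the same size.

Any two equivalence relations on the positions occur as $\sim_x$ and $\sim_y$
in a model of $\p{Sep}$. To see this, give different attributes disjoint sets
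of values, and keep all attributes other than $x$ and $y$ constant. Then
$\p{Sep}$ holds. Since $x$ and $y$ are incomparable, $\sim_u$ is simply
equality of the values at $u$.

\paragraph{Encoding runs.}
Take a Minsky machine with a target state. We may assume that it begins by
testing each counter for zero and does not reach the target before doing so.
Each transition of a run is written as two positions, marked $\p{first}$ and
$\p{second}$. Both carry the transition, and both satisfy $\p{on}_c$ for the
counter $c$ that it concerns. For an increment the two positions are $\p{low}$
and $\p{high}$, in this order. For a decrement they are $\p{high}$ and
$\p{low}$, and for a test both are $\p{zero}$.

Plain LTL can say that the letters spell, in this format, a path from the
initial state to the target. We add $\p{Sep}$ and the sentences
\begin{gather}
 \G(\p{first}\to\fr{z}\X\ch{y}),\label{U:pair}\\
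 \textstyle\bigwedge_c\G\bigl((\p{second}\wedge\p{on}_c)\to
   \fr{z}\neg\X(\neg\p{on}_c\U(\p{on}_c\wedge\neg\ch{x}))\bigr),\label{U:next}\\
 \textstyle\bigwedge_{a\in\{\p{low},\p{high}\}}
   \G\bigl(a\to\fr{z}\G(a\to(\ch{x}\leftrightarrow\ch{y}))\bigr),\label{U:bij}\\
 \fr{z}\G\bigl((\p{zero}\to\ch{x})\wedge(\p{high}\to\neg\ch{x})\bigr).\label{U:zero}
\end{gather}

A run to the target yields a model. If a transition takes its counter from $v$
to $v'$, put its two positions into the $\sim_x$-classes numbered $v$ and $v'$,
and put both into the $\sim_y$-class numbered $\min(v,v')$.

Conversely, take a model. For $\sim_x$-classes $Y,Y'$ put $\sigma(Y)=Y'$ if
some low position in $Y$ is $\sim_y$-equivalent to some high position in $Y'$.
By \eqref{U:bij}, $\sigma$ is a partial injection. By \eqref{U:zero}, the class
$Y_0$ of position $1$ is not in its range. So the classes
$Y_v=\sigma^v(Y_0)$, as far as they are defined, are pairwise distinct.

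We show by induction that each transition is enabled, and that its positions
lie in $Y_v$ and $Y_{v'}$, where $v$ and $v'$ are the values of its counter
before and after. The first position lies in $Y_v$ by \eqref{U:next}, or by
\eqref{U:zero} for the initial test of the counter. For an increment,
\eqref{U:pair} puts the second position into $\sigma(Y_v)=Y_{v+1}$. For a
decrement, \eqref{U:pair} shows that $\sigma$ maps the class of the second
position to $Y_v$. Hence $v>0$ and this class is $Y_{v-1}$. For a test, both
positions lie in $Y_0$ by \eqref{U:zero}, and so $v=0$. Thus the path is a run
to the target.\qed

\section{Descending Sequences of Ordinals}\label{app:ord}

We prove Lemma~\ref{lem:ord}, starting from the following well-known fact:
\begin{equation}\label{eq:norm}
 \text{if $\beta<\alpha$ and $\|\beta\|\le n$, then $\beta\le\alpha[n]$ and
 $H^\beta(n)\le H^\alpha(n)$.}
\end{equation}
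The first inequality is clear if $\alpha$ is a successor. For a limit
$\alpha=\gamma+\omega^\delta$ we show $\beta<\alpha[n]$ by induction. This is
clear if $\beta\le\gamma$. Otherwise the normal form of $\beta$ is that of
$\gamma$, followed by a term $\omega^\eta\cdot c$ with $\eta<\delta$ and by
smaller terms. As $c\le n$, we get $\beta<\gamma+\omega^\eta\cdot(n+1)$. If
$\delta$ is a successor, this is at most $\alpha[n]$. If $\delta$ is a limit,
then $\eta<\delta[n]$ by induction, with the same conclusion. The second
inequality now follows by induction on $\alpha$, since
$H^\beta(n)\le H^{\alpha[n]}(n)\le H^\alpha(n)$.

\paragraph{Part (a).}
We show for $t=L,L-1,\dots,n$ that $H^\beta(t)\le L$ whenever
$\beta\le\alpha_t$ and $\|\beta\|\le t$. For $\beta=0$ this says $t\le L$. If
$\beta>0$, then $t<L$ and $\beta[t]\le\alpha_t[t]\le\alpha_{t+1}$, where we use
\eqref{eq:norm} if $\beta<\alpha_t$. Also $\|\beta[t]\|\le t+1$. Hence
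$H^\beta(t)\le H^{\beta[t]}(t+1)\le L$. Now take $t=n$ and $\beta=\Omega_n$.

\paragraph{Part (b).}
Put $\beta_0=\Omega_n$, so that $\omega^2\beta_0=\Omega_n$. Let $n_1=n$ and
$n_{i+1}=H^{\omega^2}(n_i)$, so that $n_i\ge m_i$. For $1\le i\le L$, the
ordinal $\omega^2\beta_i+\omega^2$ is at most $\omega^2\beta_{i-1}$ and has
norm at most $\|\beta_i\|+2\le n_i$. By \eqref{eq:norm},
\[
 H^{\omega^2\beta_{i-1}}(n_i)\ge H^{\omega^2\beta_i+\omega^2}(n_i)
 =H^{\omega^2\beta_i}(n_{i+1}).
\]
Chaining these inequalities gives $E(n)\ge n_{L+1}\ge L$.

\paragraph{Part (c).}
For $n\ge3$, two applications of \eqref{eq:norm} give
\[
 E(n+1)\ge H^{\Omega_n\cdot2}(n+1)\ge H^{\Omega_n}(E(n))
 \ge H^{\omega^3}(E(n)),
\]
and $H^{\omega^3}$ eventually dominates $f$.\qed

\end{document}
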